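\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ss}{{\mathcal S}}\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Cc}{{\mathcal C}}\newcommand{\Oo}{{\mathcal O}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\ch}{\operatorname{ch}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\diam}{\diamond}

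\begin{document}

\title[$K$-theory of rings of semialgebraic functions]{Algebraic $K$-theory of rings of Nash and differentiable semialgebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an arbitrary semialgebraic set and let $A$ be the ring $\Nn(M)$ of Nash functions or the ring $\Ss^r(M)$ of semialgebraic functions of class $\Cc^r$, where $0\leq r\leq\infty$. We compute the algebraic $K$-groups $K_n(A)$ for all $n\geq1$ in terms of the topology of $M$. A class of $KO^{-n}(M)$ comes from $K_n(A)$ if and only if its Chern character vanishes in degrees smaller than $n$. The kernel of the comparison map is divisible, and its torsion is given by the Betti numbers of $M$. Since Nash functions admit no partitions of unity, the required classes are constructed globally, by means of finite flat covers and the Oka principle. For finite $r$ we also compute the negative $K$-groups, and we prove that the real closure of $\Ss^r(M)$ is its seminormalization. The same results hold for bounded functions.
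\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{s1}

A subset of $\R^m$ is \emph{semialgebraic} if it is defined by finitely many sign conditions on polynomials, combined by unions and intersections. In this article a \emph{semialgebraic map} is a continuous map with semialgebraic graph, and a \emph{Nash function} on an open semialgebraic set is a semialgebraic function of class $\Cc^\infty$.

Fix a non-empty semialgebraic set $M\subset\R^m$. Let $\Nn(M)$ and $\Ss^0(M)$ be the rings of functions on $M$ that have, respectively, a Nash or a semialgebraic extension to an open semialgebraic neighborhood. If $M$ is locally compact, $\Ss^0(M)$ is the ring $\Ss(M)$ of all semialgebraic functions. Baro, Fernando and Gamboa \cite{bfg} studied the rings $\Ss^r(M)$ of functions that carry a semialgebraic Whitney jet of order $r\geq1$, and their intersection $\Ss^\infty(M)$. As they do, we indicate subrings of bounded functions with an asterisk and use the symbol $\diam$ to treat both versions at once. We call \emph{admissible} the rings of the chains
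$$
\Nn^\diam(M)\subset\Ss^{\infty\diam}(M)\subset\cdots\subset\Ss^{2\diam}(M)\subset\Ss^{1\diam}(M)\subset\Ss^{0\diam}(M).
$$

It is proved in \cite[Thms.1.2 \& 1.4, Prop.5.7]{bfg} that for finite $r$ the ring $\Ss^{r\diam}(M)$ has the same spectrum and residue fields as its real closure $\Ss^{0\diam}(M)$. This suggests asking which algebraic invariants of an admissible ring $A$ depend only on the topology of $M$. We answer the question for the higher algebraic $K$-groups, including the Nash case, where the spectrum is of a very different nature.

There is a comparison map $c_n:K_n(A)\to KO^{-n}(M)$ to real topological $K$-theory, see \S\ref{cores}. For $x\in KO^{-n}(M)$ let $\ch^j(x)\in H^j(M;\Q)$ be the component of degree $j$ of the Chern character of its complexification. Denote the Betti numbers of $M$ by $b_j$ and put
$$
\alpha_n:=\sum_{\substack{j\geq n\\ j+n\equiv0\ (4)}}b_j,\qquad
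\beta_n:=\sum_{\substack{j\leq n\\ j+n\equiv3\ (4)}}b_j.
$$
Our main result is the following.

\begin{thm}\label{main1}
Let $M$ be a non-empty semialgebraic set, let $A$ be an admissible ring on $M$ and let $n\geq1$. Then:
\begin{itemize}
\item[(i)] The image of $c_n$ is $\{x\in KO^{-n}(M):\ \ch^j(x)=0\text{ for all }j<n\}$.
\item[(ii)] The kernel of $c_n$ is isomorphic to $(\Q/\Z)^{\beta_n}\oplus\Q^{(\mathfrak c)}$, where $\Q^{(\mathfrak c)}$ is a rational vector space of dimension $\mathfrak c:=2^{\aleph_0}$.
\end{itemize}
Consequently, if $T_n$ is the torsion subgroup of $KO^{-n}(M)$, then
$$
K_n(A)\cong\Z^{\alpha_n}\oplus T_n\oplus(\Q/\Z)^{\beta_n}\oplus\Q^{(\mathfrak c)}.
$$
\end{thm}

For example, the circle and the sphere give
$$
K_2(\Nn(S^1))\cong\Z/2\oplus\Q/\Z\oplus\Q^{(\mathfrak c)},\qquad
K_2(\Nn(S^2))\cong\Z\oplus\Z/2\oplus\Q^{(\mathfrak c)}.
$$
When $M$ is a point, Theorem \ref{main1} is Suslin's computation of $K_n(\R)$, see \cite{su}. For the ring $\Cc(X)$ of continuous real functions on a compact space, Fischer \cite{fi} and Prasolov \cite{pr} showed that the comparison map is bijective with finite coefficients; see also \cite{ro}. The image of $K_1$ and $K_2$ for commutative Banach algebras is described in \cite[\S7]{mi}. We know of no earlier computation of the higher $K$-groups of an admissible ring when $\dim(M)\geq1$.

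The necessity of the condition in (i) is an instance of Bott's vanishing theorem \cite{bo}, used in the spirit of Karoubi \cite{ka}. The main difficulty is the sufficiency for $A=\Nn^*(M)$, because Nash functions cannot be glued. We deduce it in Section \ref{s4} from a statement about complex varieties. For a smooth affine complex variety $V$, write $\ch:K_n(V)\to KU^{-n}(V)\to H^*(V;\Q)$ for the comparison map followed by the Chern character.

\begin{thm}\label{main2}
Let $W$ be a smooth affine complex variety, let $x\in H^j(W;\Q)$ and let $0\leq n\leq j$ with $n\equiv j\pmod 2$. Then there exist a smooth affine complex variety $V$, a holomorphic map $\sigma:W\to V$ and $\xi\in K_n(V)\otimes\Q$ such that $x=\sigma^*\ch(\xi)$.
\end{thm}

The idea is to make $x$ a sum of products of classes of lower degree by passing to finite flat covers, and to descend along the covers with Weil restrictions and transfers.

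In Section \ref{s5} we turn to finite $r$. A ring extension is \emph{subintegral} if it is integral, induces a bijection of spectra and has trivial residue field extensions. A ring $A$ is \emph{$K$-regular} if $K_n(A)=K_n(A[t_1,\ldots,t_q])$ for all $n\in\Z$ and $q\geq1$. We write $ko$ for connective real $K$-theory.

\begin{thm}\label{main3}
Let $M$ be a non-empty semialgebraic set and let $0\leq r<\infty$. Then:
\begin{itemize}
\item[(i)] The extension $\Ss^{r\diam}(M)\subset\Ss^{0\diam}(M)$ is subintegral, and $\Ss^{0\diam}(M)$ is the seminormalization of $\Ss^{r\diam}(M)$.
\item[(ii)] $\Ss^{r\diam}(M)$ is $K$-regular if and only if it is real closed.
\item[(iii)] $K_{-n}(\Ss^{r\diam}(M))\cong ko^n(M)$ for each $n\geq1$.
\end{itemize}
\end{thm}

Part (i) adds integrality to the results of \cite{bfg} quoted above. In parts (ii) and (iii) we adapt the use of resolution of singularities and excision introduced for continuous functions by Rosenberg, Friedlander--Walker and Corti\~nas--Thom \cite{ro,fw,ct}, and we rely on Aoki's theorem \cite{ao} on the negative $K$-theory of $\Cc(X)$.

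Two things are not achieved here. The summand $\Q^{(\mathfrak c)}$ is determined only as an abstract group, and we do not compute the negative $K$-groups of $\Nn^\diam(M)$ or $\Ss^{\infty\diam}(M)$.

\vspace{1mm}
\noindent{\bf Structure of the article.}
Section \ref{s2} contains the semialgebraic preliminaries. In Section \ref{s3} we prove that the comparison map is bijective with finite coefficients. Theorems \ref{main2} and \ref{main1} are proved, in this order, in Section \ref{s4}, and Theorem \ref{main3} in Section \ref{s5}. Our general references are \cite{bcr} for real algebraic geometry and \cite{we} for $K$-theory.

\section{Cores and Nash approximation}\label{s2}

As $\R^m$ is Nash diffeomorphic to an open ball, we assume that $M$ is bounded.

\subsection{Cores and the comparison map}\label{cores}
A \emph{core} of $M$ is a compact semialgebraic subset whose inclusion in $M$ is a homotopy equivalence. We recall the standard construction.

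Let $M\subset N\subset X$ be semialgebraic sets with $X$ compact and $N$ open in $X$. Identify $X$ with the barycentric subdivision of a triangulation compatible with $M$ and $N$. Each open simplex lies in the same original open simplex as one of its vertices. Hence, the full subcomplex $M_0$ spanned by the vertices that belong to $M$ is contained in $M$, and the union $N'$ of the open stars of these vertices satisfies $M\subset N'\subset N$. Dropping the remaining barycentric coordinates and normalizing defines a semialgebraic retraction $\rho:N'\to M_0$. The segments $[x,\rho(x)]$ deform both $M$ and $N'$ onto $M_0$, so $M_0$ is a core of both. The triangulation can be chosen so that $M_0$ contains a given compact semialgebraic subset of $M$.

For an admissible ring $A$ and $n\geq1$ we define $c_n$ as the composition
$$
K_n(A)\to K_n(\Cc(M_0))\to KO^{-n}(M_0)\cong KO^{-n}(M),
$$
where the second arrow is the usual comparison map of a Banach algebra. We proceed likewise with finite coefficients. Any two cores lie in a third one, so $c_n$ does not depend on $M_0$ and is natural.

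\begin{lem}\label{limit}
The ring $\Ss^{0\diam}(M)$ is a directed union of subrings $\Ss(E)$, where $E$ is a closed semialgebraic set and $M\hookrightarrow E$ is a dense semialgebraic embedding that is a homotopy equivalence.
\end{lem}
\begin{proof}
It suffices to prove: \emph{each finite tuple $f$ of $\Ss^{0\diam}(M)$ lies in one such subring}. Directedness follows by taking for $f$ the coordinates of two embeddings.

Extend $f$ to an open semialgebraic neighborhood $N$ of $M$ in $\cl(M)$. Replacing $N$ by $N'$, we may assume that $M\hookrightarrow N$ is a homotopy equivalence. As $N$ is locally compact, it is semialgebraically homeomorphic to a closed set, which settles the unbounded case.

In the bounded case identify $N$ with the graph of $f$, which is open in its compact closure $X$. The construction above for $N\subset N\subset X$ gives a retraction $\rho:N\to N_0$. Let $E\subset X\times N_0$ be the closure of the graph of $\rho$. The homotopy $(x,y)\mapsto((1-s)x+sy,y)$ preserves this graph, so it deforms $E$ onto the diagonal of $N_0$. Thus, $N\hookrightarrow E$ is a homotopy equivalence and $f$ extends to $E$, as required.
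\end{proof}

\subsection{Maps into smooth varieties}
Let $A$ be an admissible ring, or the ring $\Cc(M)$ if $M$ is compact. Given $f\in A^k$ and an open semialgebraic set $\Omega\subset\R^k$, we write $f\prec\Omega$ to mean $f(M)\subset\Omega$ in the unbounded case and $\cl(f(M))\subset\Omega$ in the bounded one. Then
\begin{equation}\label{comp}
f\prec\Omega\ \text{ and }\ F\in\Nn(\Omega)\quad\Longrightarrow\quad F\circ f\in A.
\end{equation}
For $1\leq r\leq\infty$ this follows from \cite[Thm.2.8]{bfg}, and the other cases are immediate.

Let $Q$ be a smooth finitely generated $\R$-algebra and let $V\subset\R^k$ be its set of real points. A homomorphism $Q\to A$ of $\R$-algebras is the same as a tuple of $A^k$ with values in $V$. Fix a Nash tubular retraction $\nu:T\to V$, see \cite[Cor.8.9.5]{bcr}.

\begin{lem}\label{approx}
Let $B:=\Ss^{0\diam}(M)$, or $B:=\Cc(M)$ with $M$ compact.
\begin{itemize}
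\item[(i)] Let $\Omega\subset\R^{2k}$ be an open semialgebraic neighborhood of the diagonal of $V$. For each $f:Q\to B$ there exists $g:Q\to\Nn^\diam(M)$ with $(f,g)\prec\Omega$.
\item[(ii)] Each continuous map $M\to V$ is homotopic to one with coordinates in $\Nn^*(M)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Define $\Omega':=\{(a,b)\in\R^k\times T:(a,\nu(b))\in\Omega\}$ and
$$
\delta(a):=\tfrac12\min\{1,\dist((a,a),\R^{2k}\setminus\Omega')\},
$$
which is positive on $V$. There is a Nash map $G$ on an open semialgebraic neighborhood of $M$ with $\|G-f\|<\delta\circ f$ on $M$. Indeed, apply Efroymson's theorem \cite[Thm.8.8.4]{bcr} to an extension of $f$ in the first case, and Weierstrass' theorem in the second. The values of $(f,G|_M)$ lie in the closed set $\{(a,b):a\in V,\ \|a-b\|\leq\delta(a)\}\subset\Omega'$, so we can take $g:=\nu\circ G|_M$.

(ii) If $\Omega$ is the set of pairs $(a,b)$ with $[a,b]\subset T$, then $f$ and $g$ in (i) are homotopic. Apply this on a core $M_0$, compose with the retraction $M\to M_0$ constructed above for $X=\cl(M)$, whose coordinates belong to $\Ss^{0*}(M)$, and apply it again on $M$.
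\end{proof}

\section{$K$-theory with finite coefficients}\label{s3}

Fix integers $n\geq1$ and $\ell\geq2$ and write $\Phi:=K_n(-;\Z/\ell)$. This functor commutes with filtered direct limits. The arguments below follow the rigidity method of Suslin \cite{su}.

\begin{fact}\label{known}
\begin{itemize}
\item[(i)] {\rm(Gabber \cite{ga})} If $(R,I)$ is a henselian pair and $\Q\subset R$, then $\Phi(R)\cong\Phi(R/I)$.
\item[(ii)] {\rm(Fischer, Prasolov \cite{fi,pr})} If $X$ is a compact Hausdorff space, the comparison map $\Phi(\Cc(X))\to KO^{-n}(X;\Z/\ell)$ is bijective.
\item[(iii)] If $R$ is a real closed extension of $\R$, then $\Phi(\R)\cong\Phi(R)$.
\end{itemize}
\end{fact}

Part (iii) follows from the norm residue theorem and the motivic spectral sequence \cite[VI.4.1 \& VI.4.2]{we}, because $\R\subset R$ induces an isomorphism of absolute Galois groups.

\subsection{A density theorem}
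Recall that the henselization of a pair $(R,I)$ is the filtered direct limit of the \'etale $R$-algebras $R'$ with $R'/IR'=R/I$.

\begin{lem}\label{rigid}
Let $Q$ and $V\subset\R^k$ be as in Section \ref{s2} and let $\xi\in\Phi(Q)$. There exists an open semialgebraic neighborhood $\Omega\subset\R^{2k}$ of the diagonal of $V$ such that $f_*\xi=g_*\xi$ for all $f,g:Q\to A$ with $(f,g)\prec\Omega$.
\end{lem}
\begin{proof}
By Fact \ref{known}(i) the multiplication of $Q$ factors as $Q\otimes Q\to Q'\to Q$, where the first arrow is \'etale and the two images of $\xi$ in $\Phi(Q')$ coincide. On real points we obtain a local Nash diffeomorphism $p:V'\to V\times V$, with $V'\subset\R^e$, and a Nash map $s:V\to V'$ such that $p(s(a))=(a,a)$.

Consider the points $w\in V'$, with $p(w)=(a,b)$, that are strictly closer to $s(a)$ than every other point of $p^{-1}(a,b)$. They form a semialgebraic set on which $p$ is injective. It is a neighborhood of $s(V)$, because $p$ is locally injective. Therefore, $p$ has a Nash section $s'$ over an open semialgebraic neighborhood $O$ of the diagonal in $V\times V$.

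Let $\Omega:=(\nu\times\nu)^{-1}(O)$. If $(f,g)\prec\Omega$, then by \eqref{comp} the map $s'\circ(\nu\times\nu)\circ(f,g)$ defines a homomorphism $Q'\to A$ that extends $f\otimes g$. Thus, $f_*\xi=g_*\xi$.
\end{proof}

\begin{prop}\label{density}
Let $B$ be as in Lemma \ref{approx} and let $A$ be an admissible ring with $\Nn^\diam(M)\subset A\subset B$. Then $\Phi(A)\to\Phi(B)$ is bijective.
\end{prop}
\begin{proof}
A class of $\Phi(B)$ comes from a finitely generated subalgebra $\R[{\tt x}]/I$. By Fact \ref{known}(i) it lifts to the henselization of $(\R[{\tt x}],I)$. Hence, it equals $f_*\xi$ for some smooth algebra $Q$, some $f:Q\to B$ and $\xi\in\Phi(Q)$. By Lemmas \ref{approx} and \ref{rigid} it also equals $g_*\xi$ for some $g:Q\to\Nn^\diam(M)$. This proves surjectivity.

Next, take a class in the kernel. It comes from a finitely generated subalgebra $\R[{\tt x}]/I_1$ of $A$ and vanishes in a larger one $\R[{\tt x},{\tt y}]/I_2$ of $B$. The henselizations of both polynomial rings are related by a homomorphism, which kills the lift of our class by Fact \ref{known}(i). Passing to finite stages we obtain smooth algebras $Q_1,Q_2$, homomorphisms
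$$
u:Q_1\to Q_2,\qquad f_1:Q_1\to A,\qquad f_2:Q_2\to B\qquad\text{with }f_2\circ u=f_1,
$$
and $\xi\in\Phi(Q_1)$ such that $u_*\xi=0$ and the given class is $f_{1*}\xi$. Let $\Omega$ be the neighborhood provided by Lemma \ref{rigid} for $\xi$. Represent $u$ by a polynomial map, and apply Lemma \ref{approx} to $f_2$ and the inverse image of $\Omega$. We get $g:Q_2\to\Nn^\diam(M)$ with $(f_1,g\circ u)\prec\Omega$. Consequently, $f_{1*}\xi=g_*u_*\xi=0$ in $\Phi(A)$, as required.
\end{proof}

\subsection{Closed semialgebraic sets}
We now remove the compactness hypothesis of Fact \ref{known}(ii) in the semialgebraic setting.

\begin{lem}\label{closed}
Let $E$ be a closed semialgebraic set and let $E_0$ be a core of $E$. Then $\Phi(\Ss(E))\to\Phi(\Ss(E_0))$ is bijective.
\end{lem}
\begin{proof}
By \cite{cc} the space $\Spec(\Ss(E))$ is the space $\widetilde E$ of ultrafilters of semialgebraic subsets of $E$, and its Krull dimension is $\dim(E)$. The local ring $\Oo$ at a point $\gtp$ is the direct limit of the rings $\Ss(U)$, where $U$ runs over the open members of the ultrafilter. Its residue field is real closed.

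We claim: \emph{$\Oo$ is henselian}. After a translation it is enough to find a root in the maximal ideal for a polynomial $t^d+\cdots+a_1t+a_0$ such that $a_1$ is a unit and $a_0$ is not. The monic real polynomials of degree $d$ that have exactly one complex root of least modulus, counted with multiplicity, form an open semialgebraic set. On this set that root is real and is a Nash function, which vanishes when the constant coefficient does. Composing with $(a_0,\ldots,a_{d-1})$ gives a semialgebraic root on an open neighborhood of $\{a_0=0,a_1\neq0\}$, which vanishes on the latter set. As this set belongs to the ultrafilter, the claim follows.

By Fact \ref{known}(i) and (iii), for each $q\geq1$ the Zariski sheaf $\mathcal K_q$ associated to $K_q(-;\Z/\ell)$ is the constant sheaf $K_q(\R;\Z/\ell)$. As $\widetilde E$ is a spectral space of finite dimension, there is a convergent descent spectral sequence
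$$
H^p(\widetilde E,\mathcal K_q)\Longrightarrow K_{q-p}(\Ss(E);\Z/\ell),
$$
see \cite[Thm.3.12]{cm}. In positive total degrees only the rows $q\geq1$ intervene. The cohomology of $\widetilde E$ with constant coefficients is the singular cohomology of $E$, see \cite{de}. Thus, restriction to $E_0$ is bijective on these rows, and the statement follows.
\end{proof}

\begin{thm}\label{finite}
For each admissible ring $A$ the comparison map $K_n(A;\Z/\ell)\to KO^{-n}(M;\Z/\ell)$ is bijective.
\end{thm}
\begin{proof}
If $E$ is closed, $\Phi(\Ss(E))\cong\Phi(\Ss(E_0))\cong\Phi(\Cc(E_0))\cong KO^{-n}(E;\Z/\ell)$ by Lemma \ref{closed}, Proposition \ref{density} and Fact \ref{known}(ii). Lemma \ref{limit} gives the result for $\Ss^{0\diam}(M)$, and Proposition \ref{density} for $A$.
\end{proof}

\subsection{Consequences}
Denote by $D_n$ and $C_n$ the kernel and the cokernel of $c_n$, and by $G[\ell]$ the $\ell$-torsion of an abelian group $G$.

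\begin{cor}\label{snake}
For $n\geq1$ the group $C_n$ is torsion free, $D_n$ is divisible and $D_n[\ell]\cong C_{n+1}/\ell$ for each $\ell\geq2$.
\end{cor}
\begin{proof}
Compare the sequences $0\to K_q(A)/\ell\to K_q(A;\Z/\ell)\to K_{q-1}(A)[\ell]\to0$ for $q=n,n+1$ with their topological counterparts. By Theorem \ref{finite} and the snake lemma, $c_n$ is injective modulo $\ell$, it is surjective on $\ell$-torsion and $D_n[\ell]\cong C_{n+1}/\ell$.

Suppose $c_n(\xi)=\ell x$. Then $\xi=\ell\eta$ for some $\eta$, and $x-c_n(\eta)=c_n(\theta)$ for some $\theta\in K_n(A)[\ell]$. Thus, $x=c_n(\eta+\theta)$ and $\xi=\ell(\eta+\theta)$. This shows that $C_n$ is torsion free and, taking $x=0$, that $D_n$ is divisible.
\end{proof}

\section{Chern characters of algebraic classes}\label{s4}

In this section cohomology has rational coefficients, and complex varieties are identified with their sets of complex points.

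\subsection{Vanishing in low degrees}
We need the following theorem of Paw\l ucki.

\begin{fact}[\cite{pa}]\label{strict}
For each compact semialgebraic set $Y\subset\R^k$ and each integer $p\geq1$ there is a semialgebraic triangulation $h:|L|\to Y$ that extends to a $\Cc^p$ map from a neighborhood of $|L|$ to $\R^k$.
\end{fact}

\begin{prop}\label{bott}
Let $X$ be a compact polyhedron and let $\xi\in K_n(\Cc(X)\otimes\CC)$ with $n\geq1$. Then $\ch^j(\xi)=0$ for $j<n$.
\end{prop}
\begin{proof}
The class $\xi$ comes from a finitely generated $\CC$-subalgebra $P$, and $X$ maps into a compact semialgebraic subset $Y$ of the variety of $P$. It suffices to prove the vanishing on $Y$. By Thom's theorem, $H_j(Y;\Q)$ is spanned by the classes of continuous maps $\varphi:N\to Y$ from closed oriented smooth $j$-manifolds.

We may assume: \emph{$\varphi$ is of class $\Cc^3$}. Take $h$ as in Fact \ref{strict} with $p=3$, and a smooth partition of unity $\{\mu_v\}$ on $N$ subordinate to the inverse images under $h^{-1}\circ\varphi$ of the open stars of the vertices $v$ of $L$. The point $\sum_v\mu_v(y)v$ lies in the smallest simplex containing $h^{-1}(\varphi(y))$, so $h\circ\sum_v\mu_vv$ is homotopic to $\varphi$.

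Now $\varphi$ induces $P\to R:=\Cc^3(N,\CC)$, and we must show that $\langle\ch^j(\eta),[N]\rangle=0$ for $\eta\in K_n(R)$. We may suppose $n+j=2i$, so $i>j$. The comparison map is induced by a map $BGL(R)^+\to\operatorname{Map}(N,BU)$, whose restriction to $BGL_q(R)$ classifies the tautological bundle on $BGL_q(R)\times N$. Up to sign, our number is the value on the Hurewicz image of $\eta$ of the slant product $\ch^{2i}/[N]\in H^n(BGL(R)^+)=H^n(BGL(R))$. By Thom's theorem again, it is enough to prove: \emph{for each map $\Sigma\to BGL_q(R)$ from a closed smooth manifold, the induced bundle on $\Sigma\times N$ has $\ch^{2i}=0$}.

This bundle is trivial over sets $U_a\times N$, where $\{U_a\}$ is a finite open cover of $\Sigma$, and its transition matrices $g_{ab}$ are locally independent of the point of $\Sigma$. Glue the trivial connections with a partition of unity $\{\theta_a\}$ on $\Sigma$. The connection matrices $\sum_b\theta_bg_{ba}^{-1}dg_{ba}$ and their curvatures have entries in the ideal generated by the $1$-forms of $N$. The $i$th power of this ideal is zero because $i>\dim(N)$, so $\ch^{2i}=0$ by Chern--Weil theory.
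\end{proof}

\subsection{Descent along finite flat covers}
For a smooth affine complex variety $W$ let $R_n(W)\subset H^*(W)$ be the set of classes $\sigma^*\ch(\xi)$, where $\sigma:W\to V$ is a holomorphic map into a smooth affine variety and $\xi\in K_n(V)\otimes\Q$. Taking products of targets we see that $R_n(W)$ is a vector subspace and, as the comparison map is multiplicative, that
\begin{equation}\label{prod}
R_n(W)\cdot R_{n'}(W)\subset R_{n+n'}(W).
\end{equation}
These subspaces are preserved by holomorphic pull-backs.

We use Grauert's Oka principle \cite[Ch.5]{fo}: \emph{each continuous map from a Stein manifold to a complex homogeneous manifold is homotopic to a holomorphic one}. Apply it to the varieties of idempotent matrices of fixed rank and to the groups $GL_q(\CC)$, which carry tautological classes in $K_0$ and $K_1$. As $W$ has the homotopy type of a finite complex, the Chern character is a rational isomorphism, and we obtain
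\begin{equation}\label{low}
R_0(W)=H^{\rm even}(W),\qquad R_1(W)=H^{\rm odd}(W).
\end{equation}

\begin{lem}\label{descent}
Let $\pi:W'\to W$ be a finite flat surjective morphism of smooth affine varieties and let $x\in H^j(W)$ with $j\equiv n\pmod2$. If $\pi^*x\in R_n(W')$, then $x\in R_n(W)$.
\end{lem}
\begin{proof}
Write $\pi^*x=\sigma^*\ch(\xi)$ with $\sigma:W'\to V$. Let $U\to W$ be the Weil restriction of $V\times W'\to W'$ along $\pi$. It is affine and smooth over $W$ by \cite[\S7.6]{blr}, so $U$ is a smooth affine variety. For each $\Oo(W)$-algebra $S$, the $\Oo(W)$-homomorphisms $\Oo(U)\to S$ correspond to the $\CC$-homomorphisms $\Oo(V)\to S\otimes_{\Oo(W)}\Oo(W')$. Let $e:U\times_WW'\to V$ be the universal morphism, and let $\zeta\in K_n(U)\otimes\Q$ be the transfer of $e^*\xi$ along the finite flat projection onto $U$.

Since $\pi$ is finite and flat, the rings of holomorphic functions satisfy
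$$
\Oo^{\rm an}(W')=\Oo^{\rm an}(W)\otimes_{\Oo(W)}\Oo(W').
$$
Hence, $\sigma$ corresponds to a holomorphic section $s:W\to U$. Let $\mathcal E$ be the vector bundle $\pi_*\Oo_{W'}$. We claim:
\begin{equation}\label{proj}
s^*\ch(\zeta)=x\cdot\ch(\mathcal E).
\end{equation}

It is enough to check this on a core $W_0$ of $W$. Put $S:=\Cc(W_0)\otimes\CC$ and $S':=S\otimes_{\Oo(W)}\Oo(W')$. Then $S'$ is a commutative Banach algebra, finitely generated and projective over $S$, with Gelfand spectrum $\pi^{-1}(W_0)$. Transfers commute with base change, so the image of $\zeta$ in $K_n(S)\otimes\Q$ is the transfer of the image $\xi'$ of $\xi$ in $K_n(S')\otimes\Q$. The transfer is induced by restriction of scalars, so it also exists in topological $K$-theory and commutes with the comparison maps.

By Novodvorskii's theorem \cite{no}, the Gelfand transform identifies $K_n^{\rm top}(S')$ with $KU^{-n}(\pi^{-1}(W_0))$. Pick $y\in K_n^{\rm top}(S)\otimes\Q$ with $\ch(y)=x$. As $\sigma^*\ch(\xi)=\pi^*x$, the topological class of $\xi'$ is obtained from $y$ by extension of scalars. Its transfer is therefore $y\cdot[\mathcal E]$, which proves \eqref{proj}.

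Finally, $\ch(\mathcal E)$ is a unit of $H^{\rm even}(W)=R_0(W)$, because $\mathcal E$ has positive rank everywhere. By \eqref{prod} we conclude $x\in R_n(W)$, as required.
\end{proof}

\subsection{Decomposition of the universal classes}
We call a cohomology class \emph{decomposable} if it is a sum of products of two classes of positive degree. A \emph{cover} will be a finite flat surjective morphism of smooth varieties. If $C$ is an elliptic curve, the composition
\begin{equation}\label{abel}
C^k\to(\PP^1)^k\to\operatorname{Sym}^k(\PP^1)=\PP^k
\end{equation}
is a cover, where the first arrow is induced by a non-constant map $C\to\PP^1$.

\begin{lem}\label{odd}
Let $k\geq1$ and let $Y:=\{(a,b)\in\CC^{k+1}\times\CC^{k+1}:\sum_ia_ib_i=1\}$, which is homotopy equivalent to $S^{2k+1}$. There is a cover of $Y$ on which the generator of $H^{2k+1}(Y)$ becomes decomposable.
\end{lem}
\begin{proof}
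The map $(a,b)\mapsto a$ is a bundle of affine spaces over $\CC^{k+1}\setminus\{0\}$. Let $Y'\to Y$ be the pull-back of \eqref{abel} along the smooth morphism $Y\to\PP^k$. Then $Y'$ is homotopy equivalent to a principal circle bundle over $C^k$. This is a closed connected oriented manifold of dimension $2k+1$, and its first cohomology group is non-zero by the Gysin sequence. By Poincar\'e duality its top class is a product of classes of degrees $1$ and $2k$.
\end{proof}

The next construction is a splitting principle by finite covers, of the kind used in \cite{bg,kv}.

\begin{lem}\label{even}
Let $Y$ be the variety of idempotent complex matrices of a fixed size and rank $p\geq1$, and let $\mathcal E$ be its tautological bundle. Suppose $k\geq2$, or $k=p=1$. There is a cover of $Y$ on which $\ch^{2k}(\mathcal E)$ becomes decomposable.
\end{lem}
\begin{proof}
The bundle $\mathcal E$ is pulled back along a smooth morphism from $Y$ to a Grassmannian $\Gr$, so it suffices to find a cover of $\Gr$ with the same property. If $k=p=1$, use \eqref{abel}, since $H^*(C^e)$ is generated in degree one for each $e$.

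Assume $k\geq2$. Let $F\to\Gr$ be the bundle of complete flags of $\mathcal E$, with a projective embedding. On $F$ we have $\ch^{2k}(\mathcal E)=\sum_ic_1(\mathcal L_i)^k/k!$ for some line bundles $\mathcal L_i$, and this class is decomposable. Thus, it is enough to prove: \emph{some closed subvariety of $F$ is a cover of $\Gr$}.

Let $F'\subset F$ be a smooth closed pure dimensional subvariety, all of whose fibers over $\Gr$ are non-empty of pure dimension $e\geq1$. Fix $d\geq\dim(\Gr)$. Containing a given irreducible variety of positive dimension imposes at least $d+1$ linear conditions on the forms of degree $d$. Each fiber has finitely many components, so by counting dimensions a general hypersurface of degree $d$ contains no component of any fiber. Its intersection with $F'$ is smooth by Bertini's theorem and has non-empty fibers of pure dimension $e-1$. Starting from $F$, we reach a smooth variety of pure dimension $\dim(\Gr)$ that is finite and surjective over $\Gr$. Such a morphism is flat.
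\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We prove $H^j(W)\subset R_n(W)$ for all $W$ by induction on $j$. By \eqref{low} we may assume $2\leq n\leq j$.

We claim: \emph{on every smooth affine variety, the decomposable classes of degree $j$ belong to $R_n$}. Let $j=a+b$ with $a,b\geq1$. As $2\leq n\leq j$ and $n\equiv j\pmod2$, we can write $n=n_1+n_2$ with $0\leq n_1\leq a$, $0\leq n_2\leq b$ and $a-n_1$, $b-n_2$ even. The claim follows from the induction hypothesis and \eqref{prod}.

By Lemma \ref{descent}, the classes of degree $j$ considered in Lemmas \ref{odd} and \ref{even} belong to $R_n(Y)$. The varieties $Y$ are homogeneous. By the Oka principle, the pull-backs of these classes under arbitrary continuous maps $W\to Y$ belong to $R_n(W)$.

It remains to see that these pull-backs span $H^j(W)$, and we may assume that $W$ is connected. If $j$ is odd, this is Serre's theorem \cite[Ch.V]{se}: on a finite complex, each integral class of odd degree $j$ has a non-zero multiple induced by a map into $S^j$. If $j$ is even, $H^j(W)$ is spanned by the classes $\ch^j$ of vector bundles, and line bundles suffice for $j=2$.
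\end{proof}

\subsection{The positive $K$-groups}
We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main1}]
(i) One inclusion is Proposition \ref{bott} applied to a core of $M$. Conversely, let $x\in KO^{-n}(M)$ satisfy $\ch^j(x)=0$ for $j<n$. The set $M$ has the homotopy type of a finite complex, so its complex $K$-theory is generated by finitely many classes induced from varieties of idempotent matrices and general linear groups. Taking for $W$ a disjoint union of products of these, we get a continuous map $\varphi:M\to W$ into a smooth affine variety that is surjective on rational cohomology.

The class $\ch(x)$ has components only in degrees $j\geq n$ with $j\equiv n\pmod2$. By Theorem \ref{main2} it belongs to $\varphi^*R_n(W)$. Hence, there are a smooth affine variety $V$, a continuous map $g:M\to V$, a class $\xi\in K_n(V)$ and an integer $N\geq1$ such that $g^*\ch(\xi)=N\ch(x)$.

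Regard $V$ as the set of real points of its Weil restriction to $\R$. By Lemma \ref{approx}(ii) we may assume that the real coordinates of $g$ belong to $\Nn^*(M)\subset A$. Then $g$ defines a homomorphism $\Oo(V)\to A\otimes\CC$. Let $\eta\in K_n(A)$ be the transfer of the image of $\xi$. In topological $K$-theory this transfer is realification, so $c_n(\eta)-2Nx$ is a torsion element. As $C_n$ is torsion free by Corollary \ref{snake}, the class $x$ lies in the image of $c_n$.

(ii) The Chern character identifies $KO^{-q}(M)\otimes\Q$ with the sum of the groups $H^j(M)$ with $j+q\equiv0\pmod4$. By (i), the image of $c_n$ is isomorphic to $\Z^{\alpha_n}\oplus T_n$ and $C_{n+1}\cong\Z^{\beta_n}$. By Corollary \ref{snake} the group $D_n$ is divisible and $D_n[\ell]\cong(\Z/\ell)^{\beta_n}$ for each $\ell$. Thus, $D_n$ is the direct sum of $(\Q/\Z)^{\beta_n}$ and a rational vector space, and it is a direct summand of $K_n(A)$.

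The dimension of that vector space is at most $\mathfrak c$, because $A$ has cardinality $\mathfrak c$. Evaluation at a point shows that $K_n(\R)$ is a direct summand of $K_n(A)$. It has rank $\mathfrak c$, since the symbols on $n$-element subsets of a transcendence basis of $\R$ have independent images under $d\log:K_n(\R)\to\Omega^n_{\R/\Q}$. As $K_n(A)/D_n$ is finitely generated, the dimension is $\mathfrak c$, as required.
\end{proof}

\section{Seminormalization and negative $K$-theory}\label{s5}

\subsection{Subintegrality}
An extension $R\subset R[b]$ is \emph{elementary} if $b^2,b^3\in R$. We use the following results of Swan \cite{sw}. An extension is subintegral if and only if each of its elements lies in a finite tower of elementary extensions. If $R\subset R'\subset R''$, then $R\subset R''$ is subintegral if and only if both steps are. A reduced ring $R$ is \emph{seminormal} if $b^3=c^2$ in $R$ implies $b=a^2$ and $c=a^3$ for some $a\in R$, and this holds if and only if $\Pic(R)=\Pic(R[t])$. The \emph{seminormalization} of a reduced ring is its unique seminormal subintegral extension.

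\begin{lem}\label{power}
Let $1\leq r<\infty$ and let $F\in\Ss(\R^m)$ vanish on a non-empty closed semialgebraic set $Z$ and be of class $\Cc^r$ outside $Z$. Then $F^p\in\Ss^r(\R^m)$ for all large $p$.
\end{lem}
\begin{proof}
Let $\delta:=\dist(\cdot,Z)$. Outside $Z$, each derivative of $F^p$ of order $\leq r$ is a linear combination of terms $F^{p-s}u$, where $s\leq r$ and $u$ belongs to a finite set of products of derivatives of $F$ that does not depend on $p$. By \cite[Prop.2.6.4]{bcr}, for large $p$ the functions $F^{p-s}u/\delta^2$ extend continuously by zero from $\{F\neq0\}$ to $\R^m$. Hence, all those derivatives are locally $O(\delta^2)$, so $F^p$ is of class $\Cc^r$, with zero $r$-jet along $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\,{\rm(i)}]
Assume $r\geq1$. We show first, by induction on the dimension: \emph{$\Ss^r(E)\subset\Ss(E)$ is subintegral for each closed semialgebraic set $E\subset\R^m$}. If $E$ is finite, both rings coincide.

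Let $\dim(E)\geq1$ and $f\in\Ss(E)$. By stratifying we find a non-empty closed semialgebraic set $Z\subset E$ of smaller dimension such that $E\setminus Z$ is a Nash manifold on which $f$ is Nash. Then $f$ belongs to the ring
$$
R:=\{g\in\Ss(E):\ g|_{E\setminus Z}\in\Ss^r(E\setminus Z)\}.
$$
Let $I\subset R$ be the ideal of functions vanishing on $Z$ and let $R_1:=\Ss^r(E)+I$.

Pick $g\in I$. By \cite[Lem.2.12]{bfg} there are an extension $G_0\in\Ss(\R^m)$ of $g$ and an extension $G\in\Ss^r(\R^m\setminus Z)$ of $g|_{E\setminus Z}$. By \cite[Cor.2.11]{bfg} there is $\chi\in\Ss^{r*}(\R^m\setminus Z)$ equal to $1$ on $E\setminus Z$ and to $0$ on $\{|G-G_0|\geq\dist(\cdot,Z)\}$. The function $\chi G$ extends continuously by zero to $Z$, so $g^p\in\Ss^r(E)$ for all large $p$ by Lemma \ref{power}. Adjoining the remaining powers of $g$ in decreasing order gives a tower of elementary extensions. Thus, $\Ss^r(E)\subset R_1$ is subintegral.

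Next, $R_1/I=\Ss^r(Z)\subset R/I\subset\Ss(Z)$, so $R_1/I\subset R/I$ is subintegral by induction. Towers of elementary extensions lift modulo $I$, because $I\subset R_1$. Therefore, $R_1\subset R$ is subintegral, which completes the induction.

Now let $M$ be arbitrary, and recall that we assume it bounded. We claim:
\begin{equation}\label{sum}
\Ss^{0\diam}(M)=\Nn^\diam(M)+\Ss(\R^m)|_M.
\end{equation}
Extend $f\in\Ss^{0\diam}(M)$ to a semialgebraic function $F$ on a bounded open semialgebraic set $U$. Choose $H\in\Nn(U)$ with $|F-H|<\dist(\cdot,\R^m\setminus U)$. Then $F-H$ is bounded and extends continuously by zero to $\R^m$, which proves \eqref{sum}.

Restricting to $M$ the towers obtained for $E=\R^m$, we deduce from \eqref{sum} that $\Ss^{r\diam}(M)\subset\Ss^{0\diam}(M)$ is subintegral. Finally, $\Ss^{0\diam}(M)$ is seminormal because it is closed under real cube roots.
\end{proof}

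\subsection{Excision and resolution of singularities}
The remaining parts of Theorem \ref{main3} rest on the following induction step.

\begin{lem}\label{square}
Let $E$ be a closed semialgebraic set of dimension $d\geq0$ and let $P\subset\Ss(E)$ be a finitely generated subalgebra. There exist closed semialgebraic sets $Z\subset E$ and $E'$, and a proper semialgebraic map $p:E'\to E$, with the following properties, where $Z':=p^{-1}(Z)$.
\begin{itemize}
\item[(i)] $\dim(Z)<d$ and $\dim(Z')<d$.
\item[(ii)] The homomorphism $P\to\Ss(E')$ factors through a smooth $\R$-algebra.
\item[(iii)] $p:E'\setminus Z'\to E\setminus Z$ is a homeomorphism and there is a long exact sequence
\begin{multline*}
\cdots\to K_{n+1}(\Ss(Z'))\xrightarrow{\ \partial\ }K_n(\Ss(E))\\
\to K_n(\Ss(E'))\oplus K_n(\Ss(Z))\to K_n(\Ss(Z'))\to\cdots
\end{multline*}
The same holds after adjoining polynomial variables to the four rings.
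\end{itemize}
\end{lem}
\begin{proof}
We may assume that $P$ contains the coordinate functions. Then $E$ is a closed and Zariski dense subset of the real locus of the reduced scheme $V:=\Spec(P)$, so $\dim(V)=d$. By Hironaka's theorem there is a projective morphism $\pi:\widetilde V\to V$, with $\widetilde V$ smooth, that is an isomorphism outside a closed subscheme $Y$ such that $Y$ and $\pi^{-1}(Y)$ have dimension $<d$. Embed $\widetilde V$ in $V\times\PP^e$. Its affine open subset $\{z_0^2+\cdots+z_e^2\neq0\}$ contains all its real points. Let $E'$ be the set of real points lying over $E$ and let $Z:=E\cap Y$. This gives (i), (ii) and the first assertion of (iii).

As $p$ is proper, it identifies the ideal $I$ of functions vanishing on $Z$ with that of functions vanishing on $Z'$. The quotients are $\Ss(Z)$ and $\Ss(Z')$. By Suslin and Wodzicki \cite[Thm.C]{suw}, excision holds for a commutative non-unital $\Q$-algebra in which any finitely many elements can be written as $a_i=b_ic^2$, where $c$ and $c^2$ have the same annihilator. In $I$ we take $c:=(\sum_i|a_i|)^{1/4}$. In $I[t_1,\ldots,t_q]$ we do the same with all the coefficients.
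\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}\,{\rm(ii)}]
Fix $q\geq1$ and let $\Psi_n(R)$ be the cokernel of the split injection $K_n(R)\to K_n(R[t_1,\ldots,t_q])$. It vanishes on smooth algebras. We prove $\Psi_n(\Ss(E))=0$ for all $n$ and all closed $E$ by induction on $\dim(E)$. A class $\xi$ comes from a finitely generated subalgebra $P$, to which we apply Lemma \ref{square}. By induction $\Psi_n(\Ss(E))\to\Psi_n(\Ss(E'))$ is injective, and it kills $\xi$. Thus, $\xi=0$.

By Lemma \ref{limit} the ring $\Ss^{0\diam}(M)$ is $K$-regular. By \cite[Prop.5.7]{bfg} the ring $A:=\Ss^{r\diam}(M)$ is real closed exactly when it equals $\Ss^{0\diam}(M)$. If it does not, it is not seminormal by part (i). Then $\Pic(A)\neq\Pic(A[t])$, so $K_0(A)\neq K_0(A[t])$.
\end{proof}

\subsection{The negative $K$-groups}
Our last proof compares with continuous functions.

\begin{fact}[Aoki \cite{ao}]\label{aoki}
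For compact Hausdorff spaces $X$ and $n\leq0$ there are natural isomorphisms $K_n(\Cc(X))\cong ko^{-n}(X)$. In particular, these groups are homotopy invariant.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main3}\,{\rm(iii)}]
Let $R\subset R':=R[b]$ be elementary and let $J:=b^2R'\subset R$. The map $R/J\to R'/J$ is an isomorphism modulo nilpotents, so it is bijective on $K_n$ for $n\leq0$. By the Mayer--Vietoris sequence \cite[III.4.3]{we}, $K_n(R)\cong K_n(R')$ for $n<0$. By part (i) we may therefore assume $r=0$.

By Lemma \ref{limit} and Fact \ref{aoki} it remains to prove: \emph{if $E$ is a closed semialgebraic set with core $E_0$, then}
$$
\gamma_E:K_n(\Ss(E))\to K_n(\Cc(E_0))
$$
\emph{is bijective for $n\leq0$}. This statement does not depend on the core. For $n=0$ it is the classification of semialgebraic vector bundles \cite[\S12.7]{bcr}.

A class of $K_n(\Cc(E_0))$ comes from a finitely generated algebra, through a continuous map from $E_0$ to its real locus. This map is homotopic to a semialgebraic one, which extends to $E$ by a retraction. Hence, $\gamma_E$ is surjective by Fact \ref{aoki}.

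We prove injectivity by induction on $\dim(E)$. Let $n<0$ and $\gamma_E(\xi)=0$. Apply Lemma \ref{square} to a subalgebra from which $\xi$ comes. By Hardt's triviality theorem, if $E_0$ is the intersection of $E$ with a large closed ball, then $E_0$ and its inverse images in $E'$, $Z$ and $Z'$ are cores. Their rings of continuous functions form a Milnor square. Thus, the maps $\gamma$ form a morphism of Mayer--Vietoris sequences in degrees $\leq0$.

The class $\xi$ vanishes on $E'$, because smooth algebras have no negative $K$-theory, and on $Z$ by induction. So $\xi=\partial\eta$ for some $\eta\in K_{n+1}(\Ss(Z'))$, and $\partial\gamma_{Z'}(\eta)=0$. As $\gamma_{E'}$ and $\gamma_Z$ are surjective, we can modify $\eta$ by classes coming from $E'$ and $Z$ so that $\gamma_{Z'}(\eta)=0$. By induction $\eta=0$, so $\xi=0$, as required.
\end{proof}

\end{document}
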